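\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Roots}{\mathfrak{R}}
\newcommand{\Diag}{\mathrm{D}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title[Pinned fixed points via simple roots]{Pinned fixed points of reductive group schemes via orbits of simple roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Achar, Louren\c{c}o, Richarz and Riche on the flatness, connectedness, smoothness and reductivity of the fixed points of pinning-preserving automorphisms. The only computation in the group is a commutator in type $\mathsf{A}_2$.
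\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Achar, Louren\c{c}o, Richarz and Riche~\cite{alrr} proved that the fixed points of any group of pinning-preserving automorphisms of a split reductive group scheme form a flat group scheme. They also found exactly when this group scheme is smooth and when its fibers are connected. Such groups occur on the dual side of the ramified geometric Satake equivalence. This note derives their theorem, in its original generality, from a few textbook facts on split reductive groups.

\subsection{Statement}

Fix a pinned reductive group scheme $(\bG,\bT,M,\Roots,\Delta,X)$ over a nonempty scheme $S$, in the sense of~\cite[Exp.~XXIII, \S 1]{sga3}. Thus $M$ is the character lattice of the split maximal torus $\bT$, the sets $\Delta\subset\Roots\subset M$ are the simple roots and the roots, and $X=(X_\alpha)_{\alpha\in\Delta}$ consists of generators of the simple root spaces. Let an abstract group $A$, possibly infinite, act on $\bG$ by automorphisms of this pinned group.

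Write $M_A$ for the coinvariants of $A$ in $M$, and $m$ for the order of the torsion subgroup of $M_A$. Call the action \emph{exceptional} if $\Roots$ has an irreducible component of type $\mathsf{A}_{2n}$, $n\geq 1$, on which its stabilizer in $A$ acts nontrivially.

\begin{thm}[{\cite[Theorem~1.1]{alrr}}]
\label{thm:main}
The fixed-point scheme $\bG^A$ has the following properties.
\begin{enumerate}
\item\label{it:flat}
It is flat over $S$.
\item\label{it:conn}
Its fibers are all geometrically connected if and only if either $m=1$, or $m$ is a power of a prime $\ell$ and every residue field of $S$ has characteristic $\ell$.
\item\label{it:smooth}
It is smooth over $S$ if and only if $m$ is invertible on $S$ and, when the action is exceptional, $2$ is also invertible on $S$.
\item\label{it:red}
Suppose that $S=\Spec(k)$, where $k$ is a field with algebraic closure $\bar k$. Then $(\bG^A)^\circ_\red$ is a split reductive $k$-group, and
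\[
\bar k\otimes_k(\bG^A)^\circ_\red=((\bar k\otimes_k\bG)^A)^\circ_\red.
\]
\end{enumerate}
\end{thm}

The only earlier proof of the whole theorem that we know is the one in~\cite{alrr}. Over a field, reductivity goes back to Steinberg~\cite[\S 8]{steinberg} for a single automorphism. It was extended to finite groups by Adler--Lansky~\cite[Proposition~3.5]{al} and Haines~\cite[Proposition~4.1]{haines}, both building on Steinberg's memoir; Haines also determines the component group. Adler--Lansky--Spice~\cite{als} correct and generalize the result of~\cite{al}, and study smoothness over a field for a much wider class of actions than ours. A special case of smoothness over $\Z[\frac12]$ is in~\cite{dhkm}. None of these results is used below.

\subsection{Outline of the proof}

The pinning attaches to each element $w$ of the Weyl group $W$ a lift $n_w$ defined over $\Z$, and $A$ fixes $n_w$ whenever it fixes $w$. In~\cite{alrr}, fixed lifts are obtained after an analysis of all positive roots. We start from the lifts, and use them in three ways that make this analysis unnecessary.
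\begin{itemize}
\item
\emph{Conjugating} by them, we write the maximal unipotent subgroup, equivariantly, as a product of groups attached to orbits of \emph{simple} roots. Such an orbit is a vertex-transitive forest, so its components have type $\mathsf{A}_1$ or $\mathsf{A}_2$. This replaces the classification of classes of positive roots, the Chevalley--Steinberg systems with their separate case $\mathsf{D}_4$, the twisted $\mathrm{SL}_2$-maps, and the reduction to simply connected quasi-simple groups \cite[\S 2.3, \S 3.5, \S 4]{alrr}.
\item
\emph{Translating} by them, we cover $\bG^A$ by copies of the fixed locus of the big cell. Flatness and smoothness are then visible on one explicit chart, without the fiberwise flatness criterion.
\item
\emph{Applying} them to the base point of the flag variety, we see that the fixed group is transitive on the fixed flags. Reductivity then follows from Borel's fixed point theorem, with no need to find the roots and coroots of the fixed group as in~\cite[\S 5.3, Steps~1--7]{alrr}.
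\end{itemize}
Imperfect fields require no extra work, because everything is defined over the prime field.

\subsection{Contents}

Section~\ref{sec:fixed} describes the fixed-point schemes from which the chart is built. Section~\ref{sec:pinned} states the structure theory that we quote. Section~\ref{sec:orbits} computes the fixed points in the maximal unipotent subgroup, and Section~\ref{sec:proof} proves the theorem. Two short complements form Section~\ref{sec:compl}.

\subsection{Acknowledgements}

The ingredients of this proof are known; our contribution is the way they are combined over $\Z$. From~\cite{alrr} we keep the plan of computing on the big cell, the examples in Section~\ref{sec:fixed}, the use of the sum of the positive coroots, and the dimension count for connected components. For $\mathrm{SL}_3$, the covering by translates appears in~\cite[\S 6.5]{alrr}.

The lifts $n_w$ are due to Tits~\cite{tits}, and their equivariance is well known. Taking fixed points in the Bruhat normal form, and the commutator computation in type $\mathsf{A}_2$, go back to Steinberg~\cite{variations,steinberg}. Splitting off the longest element attached to an orbit is the usual way to study $W^A$ (see~\cite[\S 1]{steinberg} and~\cite{gi}), and the resulting factorizations are familiar from Lusztig's use of folding. The reductivity argument is a variant of Steinberg's, as presented in~\cite[\S 4]{haines} for cyclic $A$; we run it for all of $A$ at once. The same principle about transitive actions on projective varieties is used in~\cite[Lemma~6.1]{gsb}.

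\section{Fixed points}
\label{sec:fixed}

\subsection{Definition}

If $A$ acts on a scheme $Y$ over some base, $Y^A$ is the functor $S'\mapsto Y(S')^A$. When $Y$ is affine over the base, this is the closed subscheme cut out locally by the functions $f-a(f)$. Its formation commutes with base change and products, and $Z^A=Z\cap Y^A$ for any $A$-stable subscheme $Z\subset Y$.

Suppose that $Y=\prod_{j\in I}Y_j$ is a finite product whose factors $A$ permutes transitively, and let $A_i$ be the stabilizer of $i\in I$. A fixed tuple satisfies $y_{a(i)}=a(y_i)$, and this formula defines a fixed tuple exactly when $A_i$ fixes $y_i$. So the projection gives
\begin{equation}
\label{eq:induced}
Y^A\simto (Y_i)^{A_i}.
\end{equation}

\subsection{The case of a torus}
\label{ss:torus}

Let $\Diag(M)=\Spec\Z[M]$. For every ring $R$ we have $\Hom(M,R^\times)^A=\Hom(M_A,R^\times)$. Hence
\begin{equation}
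\label{eq:torus}
\Diag(M)^A=\Diag(M_A)\cong\Gm^r\times\mu_{m_1}\times\dots\times\mu_{m_s},
\qquad m_1\cdots m_s=m,
\end{equation}
where $r$ is the rank of $M_A$. This scheme is flat over $\Z$. Over a field $k$ it is smooth if $m\neq0$ in $k$, and nonreduced otherwise.

\subsection{An involution of affine $3$-space}
\label{ss:Q}

The involution
\begin{equation}
\label{eq:involution}
(x,x',y)\mapsto(x',x,xx'-y)
\end{equation}
of $\Aff^3_\Z$ has fixed-point scheme
\[
Q=\Spec\Z[x,y]/(x^2-2y).
\]
Its coordinate ring is free over $\Z[y]$, so $Q$ is flat over $\Z$. For a field $k$, the scheme $Q_k$ is an affine line if $2\neq0$ in $k$, and is $\Spec k[x,y]/(x^2)$ otherwise. In both cases $(Q_k)_\red\cong\Aff^1_k$.

\section{Pinned reductive group schemes}
\label{sec:pinned}

\subsection{Reduction to the integers}

By the existence and isomorphism theorems \cite[Exp.~XXV, Th.~1.1; Exp.~XXIII, Th.~4.1]{sga3}, $\bG$ is the base change of a pinned reductive group $G$ over $\Z$, and the pinned automorphisms of either group are the automorphisms of their common based root datum. So the action of $A$ comes from a pinned action on $G$, and
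\[
\bG^A=G^A\times_{\Spec\Z}S.
\]
From now on we work with $G$, and schemes are over $\Z$ unless otherwise indicated.

\subsection{Notation}

Let $T=\Diag(M)$ and $B=TU$ be the torus and Borel subgroup of the pinning, and $U^-$ the opposite of $U$. Let $\Roots_+$ be the set of positive roots and $U_\gamma$ the root subgroup of $\gamma\in\Roots$. For $\alpha\in\Delta$, let $x_\alpha\colon\Ga\simto U_\alpha$ be the isomorphism with derivative $X_\alpha$. For $w\in W$ put
\[
\Roots(w)=\Roots_+\cap w(-\Roots_+).
\]

For $J\subset\Delta$, let $w_J$ be the longest element of $\langle s_\alpha:\alpha\in J\rangle$, and let $\Roots_J^+$ be the set of positive roots in the span of $J$. We write $w_0=w_\Delta$. Recall that $w_J$ is an involution which sends $\Roots_J^+$ to $-\Roots_J^+$ and permutes the other positive roots; thus $\Roots(w_J)=\Roots_J^+$. Recall also that $\Roots(w)$ meets $\Delta$ unless $w=1$, and contains $\Delta$ only if $w=w_0$. For these facts see~\cite[Ch.~VI, \S 1]{bourbaki}.

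\subsection{Standard facts}

We use the following statements, none of which involves $A$.
\begin{enumerate}
\item[(F1)] \emph{Products} \cite[II.1.7, II.1.9]{jantzen}.
For any ordering of $\Roots(w)$, multiplication maps $\prod_{\gamma\in\Roots(w)}U_\gamma$ isomorphically onto a closed subgroup scheme $U_w$ which is independent of the ordering. We have $U_{w_0}=U$, and we write $U_J=U_{w_J}$. Multiplication maps $U^-\times T\times U$ isomorphically onto an open subscheme $C\subset G$, the big cell.

\item[(F2)] \emph{Commutators} \cite[Exp.~XXII, 5.5.2; Exp.~XXIII, \S 3.2]{sga3}.
For distinct $\gamma,\delta\in\Roots_+$, the groups $U_\gamma$ and $U_\delta$ commute if no $i\gamma+j\delta$ with $i,j\geq1$ is a root. If $\alpha,\beta\in\Delta$ are joined by a simple edge, there is an isomorphism $z\colon\Ga\simto U_{\alpha+\beta}$ with
\begin{equation}
\label{eq:commutator}
x_\beta(t)\,x_\alpha(s)=x_\alpha(s)\,x_\beta(t)\,z(st).
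\end{equation}

\item[(F3)] \emph{Tits lifts} (\cite{tits}, \cite[9.3.2--9.3.3]{springer}).
For $\alpha\in\Delta$, exactly one element $n_\alpha$ of $U_{-\alpha}(\Z)\,x_\alpha(1)\,U_{-\alpha}(\Z)$ normalizes $T$, and it lifts $s_\alpha$. (In $\mathrm{SL}_2$ it is $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.) If $w=s_{\alpha_1}\cdots s_{\alpha_l}$ is a reduced expression, then $n_w=n_{\alpha_1}\cdots n_{\alpha_l}\in G(\Z)$ depends only on $w$. This may be checked in $G(\mathbb{C})$, so the statement over a field suffices. Like any lift of $w$, it satisfies $n_wU_\gamma n_w^{-1}=U_{w\gamma}$.

\item[(F4)] \emph{Bruhat normal form} \cite[8.3.9]{springer}.
If $k$ is an algebraically closed field, each element of $G(k)$ equals $un_wb$ for a unique triple $w\in W$, $u\in U_w(k)$, $b\in B(k)$.
\end{enumerate}

\subsection{The action of $A$}

An element $a\in A$ acts on the Dynkin diagram, and on $W$ by $a(s_\alpha)=s_{a\alpha}$. By the definition of a pinned automorphism, $a$ preserves $T$, maps $U_\gamma$ onto $U_{a\gamma}$, and satisfies $a\circ x_\alpha=x_{a\alpha}$ for $\alpha\in\Delta$. In particular $U$, $U^-$, $B$ and $C$ are $A$-stable, and $a(n_\alpha)=n_{a\alpha}$. Since $a$ carries reduced expressions to reduced expressions, (F1) and (F3) give
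\begin{equation}
\label{eq:equivariance}
a(U_w)=U_{a(w)},\qquad a(n_w)=n_{a(w)}\qquad(w\in W).
\end{equation}
Hence $n_w\in G^A(\Z)$ for all $w\in W^A$. This applies to $w_J$ for every $A$-stable $J\subset\Delta$, and in particular to $w_0$.

\section{Orbits of simple roots and fixed points in $U$}
\label{sec:orbits}

\subsection{The two types of orbits}

By an \emph{orbit} we mean an $A$-orbit in $\Delta$, viewed as a full subdiagram of the Dynkin diagram.

\begin{lem}
\label{lem:orbits}
The connected components of an orbit are either all of type $\mathsf{A}_1$ or all of type $\mathsf{A}_2$. In the second case, the two vertices of each component are exchanged by some element of $A$. An orbit of the second type exists if and only if the action is exceptional.
\end{lem}

\begin{proof}
An orbit $O$ is a finite forest, so one of its vertices has at most one neighbor in $O$. By transitivity, either no vertex has a neighbor in $O$, or each has exactly one. In the second case let $\{\alpha,\beta\}$ be a component, and choose $a\in A$ with $a\alpha=\beta$. Then $a\beta$ is the neighbor of $\beta$, namely $\alpha$. So $\langle\alpha,\beta^\vee\rangle=\langle\beta,\alpha^\vee\rangle$, and the edge is simple.

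Still in this case, let $\Gamma$ be the component of the whole Dynkin diagram containing this edge. Deleting the edge cuts the tree $\Gamma$ into two halves, which $a$ exchanges. A connected Dynkin diagram has at most one branch vertex and at most one multiple edge, so $\Gamma$ has neither. Thus $\Gamma$ has type $\mathsf{A}_{2n}$, and the action is exceptional. Conversely, the nontrivial automorphism of the diagram $\mathsf{A}_{2n}$ exchanges the two middle vertices, which are adjacent.
\end{proof}

\subsection{Fixed points for one orbit}

\begin{lem}
\label{lem:one-orbit}
For an orbit $O$, the scheme $(U_O)^A$ is isomorphic to $\Aff^1$ if $O$ is of the first type, and to $Q$ if $O$ is of the second type.
\end{lem}

\begin{proof}
The support of a root is connected. So by (F1) and (F2), $U_O$ is the direct product of the groups $U_J$, where $J$ runs over the components of $O$. By~\eqref{eq:induced}, $(U_O)^A\cong(U_J)^{A_J}$ for any one component $J$, with stabilizer $A_J$.

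If $J=\{\alpha\}$, then $A_J$ fixes $x_\alpha$, and so acts trivially on $U_J\cong\Aff^1$.

If $J=\{\alpha,\beta\}$, identify $\Aff^3$ with $U_J$ by $(x,x',y)\mapsto x_\alpha(x)x_\beta(x')z(y)$. An element of $A_J$ fixing $\alpha$ and $\beta$ fixes $x_\alpha$ and $x_\beta$, hence also $z$ by~\eqref{eq:commutator}, so it acts trivially. Now let $a$ exchange $\alpha$ and $\beta$; such elements exist by Lemma~\ref{lem:orbits}. Applying $a$ to~\eqref{eq:commutator}, and then using~\eqref{eq:commutator} again, we find
\[
x_\alpha(t)x_\beta(s)=x_\beta(s)x_\alpha(t)\,a(z(st))=x_\alpha(t)x_\beta(s)\,z(st)\,a(z(st)).
\]
So $a(z(y))=z(-y)$, and
\[
a\bigl(x_\alpha(x)x_\beta(x')z(y)\bigr)=x_\beta(x)x_\alpha(x')z(-y)=x_\alpha(x')x_\beta(x)z(xx'-y).
\]
This is the involution~\eqref{eq:involution}, whose fixed-point scheme is $Q$.
\end{proof}

\subsection{Fixed points in $U$}

\begin{prop}
\label{prop:U}
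There is an isomorphism of schemes $U^A\cong\Aff^p\times Q^q$ with $p,q\geq0$, where $q>0$ if and only if the action is exceptional.
\end{prop}

\begin{proof}
Let $w\in W^A$ with $w\neq1$. The set $\Delta\cap\Roots(w)$ is nonempty and $A$-stable. Choose any orbit $O$ in it, and put $v=w_Ow\in W^A$. Since $w^{-1}$ makes the roots in $O$ negative, it makes those in $\Roots_O^+$ negative. Thus $\Roots_O^+\subset\Roots(w)$, while $-\Roots_O^+$ does not meet $w(-\Roots_+)$. As $w_O\Roots_+=(\Roots_+\smallsetminus\Roots_O^+)\sqcup(-\Roots_O^+)$, we get
\[
w_O\Roots(v)=w_O\Roots_+\cap w(-\Roots_+)=\Roots(w)\smallsetminus\Roots_O^+.
\]
By (F1), the map
\[
U_O\times U_v\to U_w,\qquad(u,u')\mapsto u\cdot n_{w_O}u'n_{w_O}^{-1}
\]
is therefore an isomorphism of schemes. It is $A$-equivariant because $A$ fixes $n_{w_O}$. Hence
\[
(U_w)^A\cong(U_O)^A\times(U_v)^A,\qquad |\Roots(v)|<|\Roots(w)|.
\]

Starting from $w=w_0$ and iterating, we obtain $U^A\cong(U_{O_1})^A\times\dots\times(U_{O_d})^A$ for some orbits $O_i$. Since $\Roots(w_0)$ contains $\Delta$, the first orbit is arbitrary; we take it of the second type if there is one. Lemmas~\ref{lem:orbits} and~\ref{lem:one-orbit} finish the proof.
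\end{proof}

\begin{ex}
For the nontrivial action in type $\mathsf{A}_4$, the orbits are $O=\{\alpha_2,\alpha_3\}$ and $O'=\{\alpha_1,\alpha_4\}$. Here $w_0=(w_Ow_{O'})^2$ and $U^A\cong\Aff^2\times Q^2$. For $\mathfrak{S}_3$ acting in type $\mathsf{D}_4$, there are two orbits $O,O'$, both of the first type. Here $w_0=(w_Ow_{O'})^3$ and $U^A\cong\Aff^6$.
\end{ex}

\section{Flatness, smoothness and fibers}
\label{sec:proof}

\subsection{An open covering}

\begin{lem}
\label{lem:bruhat}
Let $k$ be an algebraically closed field. Then $G^A(k)$ acts transitively on $(G(k)/B(k))^A$, and
\begin{equation}
\label{eq:bruhat}
G^A(k)=\bigsqcup_{w\in W^A}(U_w)^A(k)\,n_w\,B^A(k).
\end{equation}
\end{lem}

\begin{proof}
Let $g=un_wb$ be in normal form. By~\eqref{eq:equivariance}, the normal form of $a(g)$ is $a(u)n_{a(w)}a(b)$. If $A$ fixes the coset $gB(k)$, uniqueness in (F4) shows that $A$ fixes $w$ and $u$. The coset then has the fixed representative $un_w$, which proves transitivity. If $A$ fixes $g$ itself, it also fixes $b$, which proves~\eqref{eq:bruhat}.
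\end{proof}

\begin{prop}
\label{prop:cover}
The open subschemes $n_wC^A$, for $w\in W^A$, cover $G^A$. Each is isomorphic to
\begin{equation}
\label{eq:chart}
C^A\cong\Diag(M_A)\times\Aff^{2p}\times Q^{2q},
\end{equation}
with $p$ and $q$ as in Proposition~\ref{prop:U}.
\end{prop}

\begin{proof}
The subscheme $C^A=C\cap G^A$ is open in $G^A$, and so are its translates by the elements $n_w\in G^A(\Z)$. Since $n_w^{-1}U_wn_w\subset U^-$, we have $U_wn_wB\subset n_wC$. By~\eqref{eq:bruhat}, these translates therefore contain every geometric point of $G^A$.

By (F1), $C^A\cong(U^-)^A\times T^A\times U^A$. Conjugation by $n_{w_0}$ identifies $U^A$ with $(U^-)^A$. So~\eqref{eq:chart} follows from~\eqref{eq:torus} and Proposition~\ref{prop:U}.
\end{proof}

\subsection{Flatness and smoothness}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:flat} and~\eqref{it:smooth}]
Every factor in~\eqref{eq:chart} is flat over $\Z$. Hence $G^A$ is flat over $\Z$, and $\bG^A$ is flat over $S$.

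As $G^A$ is of finite type over $\Z$, the scheme $\bG^A$ is also of finite presentation over $S$. It is therefore smooth if and only if its geometric fibers are. By Proposition~\ref{prop:cover}, this means that $(C^A)_k$ is smooth for every geometric point $\Spec(k)\to S$. By \S\ref{ss:torus} and~\S\ref{ss:Q}, all factors in~\eqref{eq:chart} are smooth over $k$ unless $m=0$ in $k$, or $q>0$ and $2=0$ in $k$. In those two cases one factor is nonreduced. The other factors are nonempty, so the product is nonreduced, and hence not smooth. Since $q>0$ exactly when the action is exceptional, this proves~\eqref{it:smooth}.
\end{proof}

\subsection{The case of algebraically closed fields}

Let $k$ be an algebraically closed field. For a scheme $Y$ of finite type over $\Z$, we regard $Y(k)$ as the variety $(Y_k)_\red$. In particular $H=G^A(k)$ is a linear algebraic group.

\begin{prop}
\label{prop:field}
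The group $H$ has the following properties.
\begin{enumerate}
\item\label{it:field-red} Its identity component $H^\circ$ is reductive.
\item\label{it:field-torus} The torus $T^A(k)^\circ$ is maximal in $H^\circ$.
\item\label{it:field-conn} It is connected if and only if $T^A(k)$ is connected.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{it:field-red}
The set $F=(G(k)/B(k))^A$ is nonempty and closed in the flag variety, hence projective. By Borel's fixed point theorem~\cite[6.2.6]{springer}, a connected solvable group acting on $F$ has a fixed point. This applies to the unipotent radical $K$ of $H^\circ$. Now $K$ is normal in $H$, and $H$ is transitive on $F$ by Lemma~\ref{lem:bruhat}. So $K$ fixes every point of $F$, including the cosets of $1$ and $n_{w_0}$. Thus
\[
K\subset B(k)\cap n_{w_0}B(k)n_{w_0}^{-1}=T(k).
\]
Being unipotent, $K$ is trivial.

\eqref{it:field-torus}
The sum $\lambda$ of the positive coroots is $A$-invariant, so it is a cocharacter of $T^A(k)^\circ$. It pairs nontrivially with every root, so its centralizer in $G(k)$ is $T(k)$. Any torus of $H$ containing $T^A(k)^\circ$ therefore lies in $T(k)\cap H=T^A(k)$, and so equals $T^A(k)^\circ$.

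\eqref{it:field-conn}
Since $C^A(k)$ is open in $H$, every component of $H$ has dimension
\[
\dim H=\dim C^A(k)=\dim U^A(k)+\dim B^A(k).
\]
By Proposition~\ref{prop:U} and~\S\ref{ss:Q}, the variety $U^A(k)$ is an affine space, hence irreducible.

Let $w\in W^A$ with $w\neq w_0$, and choose an orbit $O$ in the nonempty $A$-stable set $\Delta\smallsetminus\Roots(w)$. Then $\Roots_O^+$ is disjoint from $\Roots(w)$, so $U_O\cap U_w$ is trivial by (F1). But $(U_O)^A(k)$ is an affine line by Lemma~\ref{lem:one-orbit}. Hence $(U_w)^A(k)$ is a proper closed subset of $U^A(k)$, and the term of~\eqref{eq:bruhat} indexed by $w$ has dimension less than $\dim H$.

The remaining term, indexed by $w_0$, is therefore dense in $H$. It equals $n_{w_0}C^A(k)$, so $C^A(k)$ is dense as well. By~\eqref{eq:chart}, $C^A(k)$ is the product of $T^A(k)$ with an affine space. Thus $H$ is irreducible if and only if $T^A(k)$ is. For algebraic groups, irreducible and connected mean the same thing.
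\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:conn}]
By Proposition~\ref{prop:field}\eqref{it:field-conn} and~\eqref{eq:torus}, the fiber of $\bG^A$ at a geometric point $\Spec(k)\to S$ is connected if and only if all the groups $\mu_{m_i}(k)$ are trivial. This holds exactly when $m=1$, or $k$ has characteristic $\ell>0$ and $m$ is a power of $\ell$. The claim follows, since $S$ is nonempty and an integer $m>1$ is a power of at most one prime.
\end{proof}

\subsection{The case of general fields}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:red}]
Let $k_0$ be the prime field of $k$, and put $L=((G^A)_{k_0})^\circ_\red$. Since $k_0$ is perfect, $L$ is a smooth subgroup scheme of $(G^A)_{k_0}$. Identity components commute with field extension. So for any extension $k'/k_0$, the scheme $L_{k'}$ is a reduced closed subscheme of $((G^A)_{k'})^\circ$ with the same underlying space. In other words,
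\[
L_{k'}=((G^A)_{k'})^\circ_\red.
\]
Taking $k'=k$ and $k'=\bar k$, we see that $(\bG^A)^\circ_\red=L_k$ is a smooth subgroup scheme and that the base change formula holds. By Proposition~\ref{prop:field}\eqref{it:field-red}, $L_k$ is reductive. It contains the split torus $\Diag(M_A/(M_A)_{\mathrm{tor}})_k$, whose group of $\bar k$-points is $T^A(\bar k)^\circ$. This torus is maximal by Proposition~\ref{prop:field}\eqref{it:field-torus}, so $L_k$ is split.
\end{proof}

\section{Complements}
\label{sec:compl}

\subsection{Quasi-reductivity}

The remaining assertion of~\cite[Theorem~5.1]{alrr} also follows. Let $S$ be the spectrum of a discrete valuation ring of mixed characteristic, and suppose that $m=1$. By Theorem~\ref{thm:main}, the affine group scheme $\bG^A$ is flat, its generic fiber is smooth and connected, and the reduced identity component of its geometric special fiber is reductive. It is of finite type, and both fibers have dimension $r+2(p+q)$ by Proposition~\ref{prop:cover}. These conditions say that $\bG^A$ is quasi-reductive in the sense of Prasad--Yu~\cite{py}.

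\subsection{How much of Tits's theorem is needed}

We quoted (F3) in full only for convenience. The argument needs just one $A$-fixed lift in $G(\Z)$ of each $w\in W^A$, since (F4) holds for any choice of lifts. The induction in Proposition~\ref{prop:U} writes $w$ as a product of elements $w_O$, so it is enough to lift those. By Lemma~\ref{lem:orbits}, one can take the product over the components of $O$ of the elements $n_\alpha$ (first type) or $n_\alpha n_\beta n_\alpha$ (second type). This product is fixed because factors from different components commute, and because $n_\alpha n_\beta n_\alpha=n_\beta n_\alpha n_\beta$, which is an identity of matrices in $\mathrm{SL}_3(\Z)$.

\end{document}
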